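# Sparse PCA at the Cost of Finding Correlated Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the standard semidefinite relaxation of $k$-sparse PCA to relative error $\varepsilon$ in time $d^2\,\mathrm{poly}(k,\log d,1/\varepsilon)$. This answers the main open question of Iakovidis and Pensia (2026), who asked only for a factor-2 certificate. If the matrix is given by $n$ samples and the $\ell_1$ budget may grow polynomially, the time drops to $d^{3/2+\gamma}\,\mathrm{poly}(n,k,\log d,1/\varepsilon)$ for every $\gamma>0$. This matches the best known exponent for finding a single weakly correlated pair. A budget of roughly $k^{1+\alpha}$ already gives truly subquadratic time, while budget exactly $k$ requires quadratic time under SETH. We obtain the same running times for robust sparse mean estimation of heavy-tailed and subgaussian distributions.

## 1. Introduction

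For matrices, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise norms and $\|\cdot\|$ is the operator norm. The relaxation of d'Aspremont, El Ghaoui, Jordan and Lanckriet [AEJL] is
$$\mathrm{SDP}_k(M)=\max_{X\in\mathcal X_k}\langle M,X\rangle,\qquad \mathcal X_k=\{X\succeq0:\ \operatorname{tr}X=1,\ \|X\|_1\le k\}.$$
It upper bounds $\|M\|_{\mathrm{op},k}$, the maximum of $v^\top Mv$ over $k$-sparse unit vectors $v\in\mathbb R^d$. Solving it is the computational bottleneck in robust sparse estimation [BDLS, DKLP].

### Previous results

* **The SDP.** The method of [AEJL] takes $O(d^4\sqrt{\log d}/\varepsilon)$ time. The later solvers surveyed in [KSTZ, IP] also take far more than $d^2$ time.
* **Certification.** Iakovidis and Pensia [IP] solve a weaker problem. If $\|M\|_{\mathrm{op},k}>2$, they find a witness of value at least $1$ that either lies in $\mathcal X_k$ or is an $O(k^2)$-sparse vector. They use time $O(d^2+dk^{O(\log k)})$, or $d^{1.72}k^{O(\log k)}\mathrm{poly}(n)$ for a variant with $n$ samples as input. With polynomial dependence on $k$, they lose a factor $k^{\Omega(1)}$ in value. Their main open question is whether time $d^2\,\mathrm{poly}(k)$ is possible.
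* **Robust sparse mean estimation.** For heavy-tailed and general subgaussian distributions, the fastest algorithms are those of [IP]. They carry the factor $k^{O(\log k)}$, and need $k^4$ samples in the heavy-tailed case. For identity-covariance Gaussians, time $d^2\,\mathrm{poly}(k,\log d)$ was known [DKKPS], as was time $d^{1.62+3/q}\,\mathrm{poly}(k^q,\log d)$ with about $k^{2q}$ samples [Pen].
* **A sparse top eigenvector.** If the population covariance has one, separated by an eigengap, it can be recovered in time $d^2\,\mathrm{poly}(k,\log d)$ [KSTZ].

### New results

Throughout, $2\le k\le d$, $0<\varepsilon\le 1/10$, and
$$\xi=k\ln d/\varepsilon .$$
We write $\omega$ for the matrix multiplication exponent. It is now known that $\omega\le 9/4$ [OAI].

**Theorem 1.** Given a symmetric $M\in\mathbb R^{d\times d}$, a randomized algorithm running in time $\tilde O(d^2k^2/\varepsilon^2)+d\cdot\mathrm{poly}(\xi)$ returns, with high probability, a matrix $X\in\mathcal X_k$ with
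$$\langle M,X\rangle\ge \mathrm{SDP}_k(M)-\varepsilon\max\{\mathrm{SDP}_k(M),\|M\|_\infty\}.$$
If $M\succeq0$, the right side equals $(1-\varepsilon)\mathrm{SDP}_k(M)$.

This answers the question of [IP] up to logarithmic factors: either $\langle M,X\rangle\ge1$, or $\|M\|_{\mathrm{op},k}<2$.

**Theorem 2.** Let $M=BB^\top$ be given by $B\in\mathbb R^{d\times n}$. With high probability, one can list the nonzero entries of a matrix $X\in\mathcal X_K$ with $\langle M,X\rangle\ge(1-\varepsilon)\mathrm{SDP}_k(M)$, with either of the following guarantees.

**(a)** For any fixed $\gamma>0$: $K=\mathrm{poly}(\xi)$, and the time is $d^{2\omega/3+\gamma}\mathrm{poly}(n,\xi)\le d^{3/2+\gamma}\mathrm{poly}(n,\xi)$. More generally, $2\omega/3$ can be replaced by any exponent for listing correlated pairs (Definition 7).

**(b)** For any fixed $\alpha\in(0,1]$: $K=O(\xi^{1+\alpha})$, and the time is $d^{2-\alpha/50}\mathrm{poly}(n,\xi)$. If instead $M\succeq0$ is given explicitly, the time is $O(d^2)+d^{2-\alpha/50}\mathrm{poly}(\xi)$, which is $O(d^2)$ for $\xi$ up to a small power of $d$.

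With the older bound $\omega<2.372$, part (a) still gives exponent $1.582$.

An *$\varepsilon$-corruption* of a sample replaces an arbitrary $\varepsilon$ fraction of its points. We consider two classes of distributions.

* **(H)** Covariance $\preceq I$ and coordinatewise fourth central moments $O(1)$.
* **(S)** Subgaussian with identity covariance.

**Theorem 3.** Let $\varepsilon\le0.01$. From an $\varepsilon$-corruption of $n$ samples, a $k$-sparse mean can be estimated with probability $0.99$ to $\ell_2$ error $O(\sqrt\varepsilon)$ in class (H), and $O(\varepsilon\sqrt{\log(1/\varepsilon)})$ in class (S). Each row below is achievable.

| Time | $n$ for (H) | $n$ for (S) |
|---|---|---|
| $d^2\,\mathrm{poly}(\xi)$ | $O(k^2\log d/\varepsilon)$ | $O(k^2\log d/\varepsilon^2)$ |
| $d^{2-\alpha/50}\,\mathrm{poly}(\xi)$ | $\tilde O(k^{2+2\alpha}/\varepsilon)$ | $\tilde O(k^{2+2\alpha}/\varepsilon^{4+2\alpha})$ |
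| $d^{3/2+\gamma}\,\mathrm{poly}(\xi)$ | $\mathrm{poly}(\xi)$ | $\mathrm{poly}(\xi)$ |

The $k^2$ in the first row is conjectured optimal for polynomial-time algorithms [BB]. Section 7 also gives these running times for the eigenvector problem of [KSTZ]. Section 8 shows that Theorem 2 needs $K>k$ under SETH, and that improving the exponent in (a) would improve the best known algorithm for the light bulb problem.

### Method

Standard solvers keep $X\succeq0$ and gradually enforce the $\ell_1$ constraint. The subgradients of that constraint have operator norm as large as $d$, which makes them slow. We reverse the roles. We keep $\|X\|_1$ bounded and enforce $X\succeq0$ with the Winnow algorithm. This works because a matrix that is far from positive semidefinite in $\ell_1$ has a separating hyperplane with bounded entries, and a MaxCut-type SDP finds it quickly.

To go below $d^2$, we must locate the large entries of Winnow's state, which is a low-rank Gram matrix off the diagonal. Correlation detection does this if most entries are tiny. We force this by increasing Winnow's weights inside a fixed hierarchy of blocks. Positive semidefiniteness then carries smallness from each level to the next.

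**Conventions.** We count real arithmetic operations and allow elementary functions and Gaussian sampling. "With high probability" means with any prescribed failure probability $\phi$, at a suppressed cost of $\mathrm{polylog}(1/\phi)$. Subroutines use fresh randomness, and we take a union bound over all calls. Polynomials may depend on the fixed $\gamma$ or $\alpha$, and $\tilde O$ hides factors polylogarithmic in $d/\varepsilon$. $\mathrm{MM}(a,b,c)$ is the cost of multiplying an $a\times b$ by a $b\times c$ matrix. We use $\mathrm{MM}(N,N^{0.17},N)=N^2\,\mathrm{polylog}\,N$ [Cop]. Finally,
$$\mathcal E=\{P\succeq0:\ P_{ii}\le1\text{ for all }i\}.$$
Every $P\in\mathcal E$ has $\|P\|_\infty\le1$.

## 2. Repair or separate

**Lemma 4.** Let $Y$ be symmetric with $m$ nonzero entries and $\|Y\|_1\le K$, where $K\ge1$. In time $(m+d)\,\mathrm{poly}(K/\varepsilon,\log d)$ one can find, with high probability, one of the following:

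1. a diagonal $D\succeq0$ with $\operatorname{tr}D\le\varepsilon$ and $Y+D\succeq0$;
2. a matrix $V$ with $\mathrm{poly}(K/\varepsilon,\log d)$ columns such that $P=VV^\top\in\mathcal E$ and $\langle Y,P\rangle\le-\varepsilon/2$.

This is a primal–dual form of the fast MaxCut SDP solvers [AK, Ste, LP]. We give a proof because we need signed entries and the dual solution $D$.

*Proof.* Let $w_i=\sum_j|Y_{ij}|$ and $W=\operatorname{diag}(w)$. Then $W\pm Y\succeq0$. If $\|Y\|_1\le\varepsilon$, return $D=W$.

Otherwise put $\delta=\varepsilon/\|Y\|_1\in[\varepsilon/K,1)$ and rescale $Y$ so that $\sum_iw_i=1$. We need the conclusion with $\delta$ in place of $\varepsilon$. Discard zero rows and columns, and set $Q=-W^{-1/2}YW^{-1/2}$, so $\|Q\|\le1$. Add to $Q$ a zero row and column, indexed by $0$. Set
$$R=8/\delta,\qquad \zeta=\frac{\delta}{16(R+1)^2},\qquad T_0=\Big\lceil\frac{16\ln(d+1)}{\zeta\delta}\Big\rceil .$$

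For $t=1,\dots,T_0$, let $H_t=\zeta\sum_{s<t}(Q-\operatorname{diag}z_s)$ and $Z_t=e^{H_t}/\operatorname{tr}e^{H_t}$. Compute a sketch $\tilde Z_t=U_tU_t^\top$ of trace $1$ with
$$|\langle Q,\tilde Z_t-Z_t\rangle|+R\sum_i|(\tilde Z_t-Z_t)_{ii}|\le\delta/4.\tag{1}$$
Put $z_{t,0}=0$ and $z_{t,i}=R\cdot\mathbf 1[(\tilde Z_t)_{ii}>w_i]$ for $i\ge1$. Define
$$x_t=\sum_{i\ge1}\big((\tilde Z_t)_{ii}-w_i\big)_+,\qquad f_t=\langle Q,\tilde Z_t\rangle-Rx_t=\langle Q-\operatorname{diag}z_t,\tilde Z_t\rangle+\langle w,z_t\rangle .$$

*Computing the sketch.* Let $\tau=c\delta/R$ for a small constant $c$. The Taylor polynomial $E$ of $e^{H_t/2}$ of degree $O(\|H_t\|+\log(1/\tau))$ satisfies $(1-\tau)e^{H_t}\preceq E^2\preceq(1+\tau)e^{H_t}$. Let $\Gamma$ be a standard Gaussian matrix with $r=O(\tau^{-2}\log d)$ columns. For fixed $C\succeq0$, Bernstein's inequality gives $\langle C,E\Gamma\Gamma^\top E\rangle/r=(1\pm\tau)\langle C,E^2\rangle$ with high probability. Apply this to $C=I+Q$ and to each $C=e_ie_i^\top$. Then $U_t=E\Gamma/\|E\Gamma\|_F$ satisfies (1). The running time follows because $H_t$ has at most $m+d$ nonzero entries and norm $\mathrm{poly}(1/\delta,\log d)$.

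*Case 1: some $f_t\ge5\delta/8$.* Obtain $U'$ from $U=U_t$ by shortening each row $i\ge1$ to length $\sqrt{w_i}$ if it is longer. Then
$$\|U-U'\|_F^2=\sum_{i\ge1}\Big(\sqrt{(\tilde Z_t)_{ii}}-\sqrt{w_i}\Big)_+^2\le x_t,$$
and therefore
$$\langle Q,UU^\top-U'U'^\top\rangle=\operatorname{tr}\big((U-U')^\top Q(U+U')\big)\le2\sqrt{x_t}\le Rx_t+1/R.$$
Drop row $0$ and put $V=W^{-1/2}U'$. Then $VV^\top\in\mathcal E$ and $-\langle Y,VV^\top\rangle\ge f_t-\delta/8\ge\delta/2$.

*Case 2: every $f_t<5\delta/8$.* Let $\bar z$ be the average of the $z_t$. The matrices $Q-\operatorname{diag}z_t$ have norm at most $R+1\le1/\zeta$. The matrix multiplicative weights bound [AK] therefore gives
$$\lambda_{\max}(Q-\operatorname{diag}\bar z)\le\frac1{T_0}\sum_t\langle Q-\operatorname{diag}z_t,Z_t\rangle+\zeta(R+1)^2+\frac{\ln(d+1)}{\zeta T_0}.$$
The last two terms total at most $\delta/8$. By (1), the right side is at most $\lambda:=\delta-\langle w,\bar z\rangle$. The zero row shows that $\lambda\ge0$. Hence $D=W(\lambda I+\operatorname{diag}\bar z)$ is nonnegative and has trace $\delta$. Also $Y+D=W^{1/2}(\lambda I+\operatorname{diag}\bar z-Q)W^{1/2}\succeq0$. ∎

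## 3. The outer algorithm

The outer algorithm is a weighted form of Winnow, or exponentiated gradient [Lit, KW].

Scale $M$ so that $\|M\|_\infty=1$. Then $\mathrm{OPT}:=\mathrm{SDP}_k(M)\in[-1,k]$. Fix symmetric weights $c_{ij}\in[1,\kappa]$ and let $K=\kappa k$. For a target value $\nu$, put $A_\nu=(M-\nu I)/(1+|\nu|)$, so $\|A_\nu\|_\infty\le1$. Choose
$$\Omega=\frac{16d^2K}{\varepsilon},\qquad L\ge\ln\frac{34d^2K}{\varepsilon},\qquad \eta=\frac{\varepsilon}{8k\kappa^2},\qquad T=\Big\lceil\frac{9kL}{\eta\varepsilon}\Big\rceil .$$
For symmetric $S$, define
$$\Phi(S)=\Omega+\sum_{i,j}\cosh(\eta c_{ij}S_{ij}),\qquad Y(S)_{ij}=\frac{k\,c_{ij}\sinh(\eta c_{ij}S_{ij})}{\Phi(S)}.$$
Then $\|Y(S)\|_1\le K$. A *proxy* for $S$ is a symmetric $\tilde Y$ with $\|\tilde Y\|_1\le K$ and
$$|\langle A,\tilde Y-Y(S)\rangle|\le\varepsilon/4\quad\text{for all }A\in\mathcal E\cup\{A_\nu\}.$$
Note that $I\in\mathcal E$.

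**Procedure Test($\nu$).** Start with $S=0$ and perform up to $T$ rounds. In each round, compute a proxy $\tilde Y$ for $S$ and do the following.

1. If $\operatorname{tr}\tilde Y\le1-\varepsilon$, add $I$ to $S$.
2. Otherwise, if $\langle A_\nu,\tilde Y\rangle\le-\varepsilon$, add $A_\nu$ to $S$.
3. Otherwise apply Lemma 4 to $\tilde Y$. If it returns $P$, add $P$ to $S$. If it returns $D$, put $Z=\tilde Y+D$ and stop with output
$$X=(1-3\varepsilon)\,Z/\operatorname{tr}Z+3\varepsilon\,e_1e_1^\top .$$

**Lemma 5.** As long as the proxies and the calls to Lemma 4 are correct, the following hold.

(i) Any output satisfies $X\in\mathcal X_K$ and $\langle M,X\rangle\ge\nu-5\varepsilon(1+|\nu|)$.

(ii) If $\nu\le\mathrm{OPT}$, there is an output.

(iii) At all times, $c_{ij}|S_{ij}|\le2T/k$ for all $i,j$.

*Proof.* (i) We have $Z\succeq0$, $\operatorname{tr}Z\ge1-\varepsilon$, $\|Z\|_1\le K+\varepsilon$ and $\langle A_\nu,Z\rangle\ge-2\varepsilon$. So $X\succeq0$ and $\operatorname{tr}X=1$. Since $K\ge2$, the off-diagonal $\ell_1$ mass of $X$ is at most
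$$(1-3\varepsilon)\frac{K-1+2\varepsilon}{1-\varepsilon}\le(K-1)\frac{(1-3\varepsilon)(1+2\varepsilon)}{1-\varepsilon}\le K-1 .$$
Finally, $\langle M,X\rangle\ge(1-3\varepsilon)\nu-2\varepsilon(1+|\nu|)-3\varepsilon\ge\nu-5\varepsilon(1+|\nu|)$.

(ii) and (iii). Let $A_t$ be the matrix added in round $t$. Put $a_t=1$ if step 1 added it, and $a_t=0$ otherwise. In all three cases $\|A_t\|_\infty\le1$ and $\langle A_t,Y(S)\rangle\le a_t-\varepsilon/4$. For $|y|\le1$ we have $\cosh(x+y)\le(1+y^2)\cosh x+y\sinh x$. Hence
$$\ln\Phi(S+A_t)-\ln\Phi(S)\le\frac\eta k\langle A_t,Y(S)\rangle+\eta^2\kappa^2\le\frac\eta k\Big(a_t-\frac\varepsilon8\Big).$$
Since $\ln(2\Phi(0))\le L$, after $t$ additions we have
$$\max_{i,j}c_{ij}|S_{ij}|\le\frac{\ln(2\Phi(S))}{\eta}\le\frac L\eta+\frac1k\sum_{s\le t}\Big(a_s-\frac\varepsilon8\Big).\tag{2}$$
This gives (iii), because $L/\eta\le T/k$.

Now suppose $\nu\le\mathrm{OPT}$, and let $X^*\in\mathcal X_k$ be optimal. Then $\langle A_s,X^*\rangle\ge a_s$ for every $s$. By (2),
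$$\sum_{s\le t}a_s\le\langle S,X^*\rangle\le k\|S\|_\infty\le\frac{kL}\eta+\sum_{s\le t}a_s-\frac{t\varepsilon}8 .$$
So $t\le8kL/(\eta\varepsilon)<T$, and some round must stop with an output. ∎

**From testing to optimizing.** Bisect $[-1,k]$, keeping a lower endpoint at which Test gave an output and an upper endpoint that is at least $\mathrm{OPT}$. After $O(\log(k/\varepsilon))$ tests we have an output for some $\nu\ge\mathrm{OPT}-\varepsilon$. The function $\nu-5\varepsilon(1+|\nu|)$ is increasing, so this output has value at least $\mathrm{OPT}-O(\varepsilon)\max\{1,\mathrm{OPT}\}$. If $M\succeq0$, then $\mathrm{OPT}\ge\max_iM_{ii}=1$.

Dividing $\varepsilon$ by a constant gives the value guarantees of Theorems 1 and 2. It remains to choose the weights and compute proxies.

## 4. Proof of Theorem 1

Take $c_{ij}=1$ and $L=\ln(34d^2k/\varepsilon)$. Then $K=k$ and $T=\tilde O(k^2/\varepsilon^2)$. Store $S$ explicitly and compute $Y=Y(S)$ in $O(d^2)$ time. The matrix $Y$ is its own proxy, which already gives time $d^2\,\mathrm{poly}(\xi)$ without fast matrix multiplication.

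For the stated bound we sparsify $Y$, assuming $Y\ne0$. Draw $m=O(dk^2/\varepsilon^2)$ independent positions with probabilities $|Y_{ij}|/\|Y\|_1$. Let $Y'$ be the average of the corresponding matrices $\|Y\|_1\operatorname{sign}(Y_{ij})e_ie_j^\top$. Then $\|Y'\|_1\le k$. For fixed $A$ with $\|A\|_\infty\le1$, Hoeffding's inequality gives
$$\Pr\big[|\langle A,Y'-Y\rangle|>\varepsilon/8\big]\le2e^{-m\varepsilon^2/(128k^2)} .$$
Take a union bound over $A_\nu$ and all $xy^\top$ with $x,y\in\{\pm1\}^d$. Grothendieck's inequality, whose constant is less than $2$, then gives $|\langle P,Y'-Y\rangle|\le\varepsilon/4$ for all $P\in\mathcal E$. So $(Y'+Y'^\top)/2$ is a proxy, and Lemma 4 costs $d\cdot\mathrm{poly}(\xi)$.

If $V$ has $r$ columns, adding $VV^\top$ to $S$ costs $\tilde O(d^2)$ when $r\le d^{0.17}$, and $O(d^2r)\le O(dr^7)$ otherwise. Each round therefore costs $\tilde O(d^2)+d\cdot\mathrm{poly}(\xi)$. ∎

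## 5. Listing correlated pairs

Let $v_1,\dots,v_N\in\mathbb R^r$ have norm at most $1$, and let $G_{ij}=\langle v_i,v_j\rangle$. Small correlations inside the blocks of an arbitrary partition force most correlations between blocks to be small too.

**Lemma 6.** Let $p$ be even. Partition $[N]$ into at most $u$ blocks of size at most $m$. If $G_{ij}^p\le1/m$ for all distinct $i,j$ in a common block, then $\sum_{i,j}G_{ij}^p\le2uN$.

*Proof.* By Cauchy–Schwarz over the blocks $C$,
$$\sum_{i,j}G_{ij}^p=\Big\|\sum_iv_i^{\otimes p}\Big\|^2\le u\sum_C\Big\|\sum_{i\in C}v_i^{\otimes p}\Big\|^2=u\sum_C\sum_{i,j\in C}G_{ij}^p\le2uN.\qquad∎$$

**Definition 7.** In the *listing problem* we are given $v_1,\dots,v_N$, a threshold $\rho\in(0,1)$, a positive multiple $p$ of $4$, and $\Delta\ge1$ such that $\sum_{i,j}G_{ij}^p\le\Delta N$. We must list all pairs $i\ne j$ with $|G_{ij}|\ge\rho$. Write $h=(\rho/2)^p$. A number $\beta\ge1$ is a *listing exponent* if this can be done with high probability in time $N^\beta\,\mathrm{poly}(r,\Delta,1/h)$.

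The next lemma adapts the aggregation method of [Val, KKK, Alm] to this promise. It uses bitwise decoding in the spirit of [Pag].

**Lemma 8.** Let $\theta=h/(C_0\log N)$ for a large constant $C_0$. Let $b\ge1$ be an integer with $\Delta b^2\le\theta N$, and put $g=\lceil N/b\rceil$ and $\ell=\lceil b/\sqrt\theta\rceil$. The listing problem can be solved with high probability in time
$$pr\,\mathrm{polylog}(N)\cdot\big(\Delta Nb/h+g\,\mathrm{MM}(\ell,b,\ell)+\mathrm{MM}(g,\ell^2,g)\big).$$
Consequently, every $\beta>2\omega/3$ is a listing exponent.

*Proof.* Pad with zero vectors so that $N=gb$. We describe a trial that finds any fixed pair $i\ne j$ with $|G_{ij}|\ge\rho$ with probability at least $1/2$. We abort a trial at ten times its expected cost and run $O(\log N)$ trials. Every candidate pair is verified in $O(r)$ time.

*Heavy rows.* Call $a$ heavy if $\sum_{a'}G_{aa'}^p\ge\theta N/b$. Sample each ordered pair $(a,a')$ independently with probability $b/(\theta N)\le1$. For each sampled pair, with probability $G_{aa'}^p$, scan all of row $a$. A heavy row is scanned with probability at least $1-1/e$. The expected cost is $O(r\Delta Nb/\theta)$. We may now assume that neither $i$ nor $j$ is heavy.

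*Features.* Take independent standard Gaussians $y\in\mathbb R^r$ and $y_a\in\mathbb R$, and let
$$s_a=\operatorname{sign}\Big(\langle y,v_a\rangle+\sqrt{1-\|v_a\|^2}\,y_a\Big).$$
For $a\ne a'$ we have $\mathbb E s_as_{a'}=\psi(G_{aa'})$, where $\psi(x)=\frac2\pi\arcsin x$ satisfies $|x|/2\le|\psi(x)|\le|x|$. Multiply $p/4$ independent copies of $s$ coordinatewise. Repeat this $\ell$ times and divide by $\sqrt\ell$, obtaining unit vectors $u_1,\dots,u_N\in\mathbb R^\ell$.

For $a\ne a'$, $\langle u_a,u_{a'}\rangle$ is an average of $\ell$ independent signs with mean $\psi(G_{aa'})^{p/4}$. Put $H_{aa'}=\langle u_a,u_{a'}\rangle^2$. Then $H_{aa}=1$, and the fourth moment bound for such averages gives
$$\mathbb E H_{aa'}^2\le8G_{aa'}^p+O(\ell^{-2})\le8G_{aa'}^p+O(\theta/b^2)\qquad(a\ne a').\tag{3}$$
The mean of $\langle u_i,u_j\rangle$ is at least $h^{1/4}$ in absolute value. By Chebyshev's inequality, $H_{ij}\ge\sqrt h/4$ except with probability $4/(\ell\sqrt h)\le4\sqrt{\theta/h}$.

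*Hashing.* Choose two independent uniform partitions of $[N]$ into $g$ groups of size $b$, one for rows and one for columns. Choose independent signs $\chi_a,\chi'_a$. For sets $\mathcal I,\mathcal J$, define
$$\Lambda(\mathcal I,\mathcal J)=\sum_{a\in\mathcal I,\,a'\in\mathcal J}\chi_a\chi'_{a'}H_{aa'}=\Big\langle\sum_{a\in\mathcal I}\chi_au_au_a^\top,\ \sum_{a'\in\mathcal J}\chi'_{a'}u_{a'}u_{a'}^\top\Big\rangle .$$
For every pair of groups $(\mathcal I,\mathcal J)$ and every bit position, split $\mathcal I$ into $\mathcal I_0,\mathcal I_1$ by that bit of the index. Record which of $|\Lambda(\mathcal I_0,\mathcal J)|$ and $|\Lambda(\mathcal I_1,\mathcal J)|$ is larger. Do the same for $\mathcal J$. The recorded bits spell one candidate pair.

Consider the groups $\mathcal I\ni i$ and $\mathcal J\ni j$. Call the part of a sum that comes from pairs other than $(i,j)$ its noise. The products $\chi_a\chi'_{a'}$ are orthonormal, and any other index joins a given one of these groups with probability at most $b/N$. By (3), each noise has second moment
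$$O\!\left(\frac{b^2}{N^2}\Big(\Delta N+N+\frac{N^2\theta}{b^2}\Big)+\frac bN\Big(\frac{\theta N}b+1+\frac{N\theta}{b^2}\Big)\right)=O(\theta).$$
So all $O(\log N)$ noises are smaller than $\sqrt h/8$ in absolute value, except with probability $O(1/C_0)$. If this holds and $H_{ij}\ge\sqrt h/4$, every comparison is correct and the candidate is $(i,j)$.

*Cost.* The features cost $O(N\ell pr)$. For each bit, the aggregated matrices cost $O(g\,\mathrm{MM}(\ell,b,\ell))$, and all their inner products cost $O(\mathrm{MM}(g,\ell^2,g))$. Verification costs $O(g^2r)$. This proves the time bound.

Finally take $b=\lfloor N^{1/3}\rfloor$. If $\Delta b^2>\theta N$, then $N\le\mathrm{poly}(\Delta/h)$ and brute force suffices. Otherwise the three terms have exponents $4/3$, $(2+\omega)/3+o(1)$ and $2\omega/3+o(1)$ in $N$. The last is the largest, and $p\le1/h$. ∎

## 6. Proof of Theorem 2

We may assume $d\ge\xi^C$ for a large constant $C$ depending on $\gamma$ or $\alpha$. Otherwise we form $M$ and apply Theorem 1 in time $\mathrm{poly}(n,\xi)$. The weights below have $\kappa=\mathrm{poly}(\xi)$, so we may take $L=4\ln d$. Then $T=\mathrm{poly}(\xi)$ and $\eta T\le40\xi$. Put $\sigma=1/(40\xi)$.

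### Proxies from large entries

Up to a diagonal matrix, each matrix added to $S$ is $0$, or $M/(1+|\nu|)\in\mathcal E$, or some $P\in\mathcal E$. So $S/T$ agrees off the diagonal with a matrix $G\in\mathcal E$. We store $G$ as the Gram matrix of $d$ vectors of dimension $r=n+\mathrm{poly}(\xi)$, and we store the diagonal of $S$ directly. By Lemma 5(iii), applied to the earlier rounds,
$$c_{ij}|G_{ij}|\le2/k\le1\qquad(i\ne j).\tag{4}$$

Suppose we have a symmetric set $F$ of positions containing the diagonal and every pair with
$$c_{ij}|G_{ij}|\ge\sigma.\tag{5}$$
Outside $F$ we have $\eta c_{ij}|S_{ij}|<1$. Hence
$$\tilde\Phi=\Omega+2d^2+\sum_{(i,j)\in F}\cosh(\eta c_{ij}S_{ij})$$
lies between $\Phi(S)$ and $\Phi(S)+2d^2$. Let $\tilde Y_{ij}=kc_{ij}\sinh(\eta c_{ij}S_{ij})/\tilde\Phi$ on $F$, and $\tilde Y_{ij}=0$ elsewhere. Then $\|\tilde Y\|_1\le K$. The positions inside and outside $F$ each contribute at most $2Kd^2/\Omega$ to $\|\tilde Y-Y(S)\|_1$, so this norm is at most $\varepsilon/4$.

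Thus $\tilde Y$ is a proxy, and the rest of the round costs $|F|\cdot\mathrm{poly}(n,\xi)$. It remains to list the pairs satisfying (5). The size of $F$ is bounded by the time spent listing.

### Part (a)

Let $\beta$ be a listing exponent, let $J$ be a large constant, and put $u=\lceil d^{1/J}\rceil$. For $0\le t\le J$, cut $[d]$ into consecutive *level-$t$ blocks* of length $u^t$, the last possibly shorter. The level of a pair $i\ne j$ is the least $t$ for which a level-$t$ block contains both. Define
$$\rho_J=\sigma,\qquad \rho_{t-1}=\sigma\rho_t^{\,J}.$$
Give pairs of level $t$ the weight $\sigma/\rho_t$, and give the diagonal weight $1$. The weights lie in $[1,\mathrm{poly}(\xi)]$ and decrease with the level.

A level-$t$ pair satisfies (5) exactly when $|G_{ij}|\ge\rho_t$. So it suffices to solve the listing problem with threshold $\rho_t$ in every level-$t$ block, for each $t\ge1$.

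Distinct indices in a common level-$(t-1)$ block have weight at least $\rho_t^{-J}$. By (4), they satisfy $|G_{ij}|\le\rho_t^J$. Let $p$ be the least multiple of $4$ with $\rho_t^{Jp}\le1/d$. By Lemma 6, every level-$t$ block satisfies the listing promise with $\Delta=2u$. Also
$$1/h=(2/\rho_t)^p\le\rho_t^{-2p}\le d^{2/J}\rho_t^{-8}.$$
The block sizes at each level sum to $d$, and $\beta\ge1$. The total listing time is therefore $d^{\beta+O(1/J)}\mathrm{poly}(n,\xi)$, where the constant in $O(1/J)$ depends only on the listing algorithm. Take $J$ large and apply Lemma 8. ∎

### Part (b)

Use a single partition into consecutive blocks of length $m=\lceil d^{1/10}\rceil$. Give distinct indices in a common block the weight $\kappa=(2/k)\sigma^{-(1+\alpha)}$, and give all other positions weight $1$. Then $K=2(40\xi)^{1+\alpha}$.

Put all within-block pairs into $F$, at cost $O(dmr)$. By (4), they satisfy $|G_{ij}|\le\sigma^{1+\alpha}$. Let $p$ be the least multiple of $4$ with $\sigma^{(1+\alpha)p}\le1/m$. By Lemma 6, $G$ satisfies the listing promise with $N=d$ and $\Delta=4d/m$.

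We list at threshold $\rho=\sigma/2$, so $h=(\sigma/4)^p$. Since $1/\sigma\ge\ln d$, we have $4^p=d^{o(1)}$. For $C$ large enough,
$$mh\ge4^{-p}\sigma^4m^{\alpha/(1+\alpha)}\ge4^{-p}\sigma^4d^{\alpha/20}\ge d^{\alpha/22}.$$
Hence $b=\lfloor d^{\alpha/50}\rfloor$ satisfies the hypothesis of Lemma 8, and $\ell^2=\tilde O(m)$. The three terms in that lemma are
$$\frac{\Delta db}h=\frac{4d^2b}{mh}=O(d^{2-\alpha/50}),\qquad g\,\mathrm{MM}(\ell,b,\ell)=\tilde O(dm),\qquad \mathrm{MM}(g,\ell^2,g)=\tilde O(d^2/b^2).$$
This proves the bound when $M=BB^\top$.

Now let $M\succeq0$ be explicit. Write $G=aM+G'$, where $a\ge0$ and $G'$ is the sum of the added matrices $P$, divided by $T$. By the Schur product theorem, the cross terms in the entrywise $p$-th power of $G$ are positive semidefinite. Their entries therefore have nonnegative sum, so both $aM$ and $G'$ satisfy the promise.

If $|G_{ij}|\ge\sigma$, then $|G'_{ij}|\ge\sigma/2$ or $a|M_{ij}|\ge\sigma/2$. Lemma 8 lists the pairs of the first kind. There are at most $\Delta d/h\le4d^{2-\alpha/22}$ pairs of the second kind. We select that many entries of $M$ of largest absolute value once, in $O(d^2)$ time, and always include them and their transposes in $F$. ∎

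## 7. Statistical consequences

Let $\|x\|_{2,k}$ be the $\ell_2$ norm of the $k$ largest coordinates of $x$ in absolute value. If $\mu$ is $k$-sparse, keeping the $k$ largest coordinates of $\hat\mu$ gives $\ell_2$ error at most $\sqrt6\,\|\hat\mu-\mu\|_{2,k}$ [DK].

Call a dataset *$(\varepsilon,\Gamma_1,\Gamma_2,K)$-stable about $\mu$* if every subset $\mathcal G$ with at least a $1-10\varepsilon$ fraction of its points satisfies
$$\big\|\mathbb E_{x\in\mathcal G}\,x-\mu\big\|_{2,k}\le\Gamma_1,\qquad \big|\mathbb E_{x\in\mathcal G}(x-\mu)^\top X(x-\mu)-1\big|\le\Gamma_2\quad\text{for all }X\in\mathcal X_K .$$
We use two known results, valid for $K\ge k$.

**Fact 9** (filtering; [IP, §3.1], following [BDLS, DK]). Let $\varepsilon\le1/18$, $\Gamma_2\ge\varepsilon$ and $R>1+48\Gamma_2$. Suppose that a routine, given points with empirical covariance $M$, either correctly asserts $\|M\|_{\mathrm{op},k}<R$ or returns $X\in\mathcal X_K$ with $\langle M,X\rangle>1+48\Gamma_2$, with high probability. Then, from an $\varepsilon$-corruption of an $(\varepsilon,\Gamma_1,\Gamma_2,K)$-stable set of $n$ points, one can find with probability $0.999$ a vector $\hat\mu$ with
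$$\|\hat\mu-\mu\|_{2,k}=O\big(\Gamma_1+\sqrt{\varepsilon(R-1+\Gamma_2)}\big).$$
This takes $O(n)$ calls to the routine, $O(n^2)$ evaluations of the returned quadratic forms, and $O(n^2d)$ further operations.

**Fact 10** (stability). Let $\varepsilon\le0.01$. Each of the following holds with probability $0.999$.

* In class (S), a sample of size $n\ge CK^2\log d/\varepsilon^2$ is $(\varepsilon,O(\varepsilon\sqrt{\log(1/\varepsilon)}),O(\varepsilon\log(1/\varepsilon)),K)$-stable about $\mu$ [IP, §3.3].
* In class (H), let $n\ge CK^2\log d/\varepsilon$. In $O(nd)$ time, averaging in groups, rescaling and clipping turn an $\varepsilon$-corrupted sample into a $0.05$-corruption of a $(0.05,O(1),O(1),K)$-stable set about some $\mu'$. For a known scale $s=\Theta(\sqrt\varepsilon)$, we have $\|s\mu'-\mu\|_\infty=O(\sqrt{\varepsilon/K})$. This is [DKLP, Fact 2.2 and Theorem 4.1], in the form derived in [IP, §3.2].

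*Proof of Theorem 3.* We implement the routine of Fact 9 with $R=1+60\Gamma_2$. Run Theorem 1, 2(b) or 2(a), with accuracy equal to the parameter $\varepsilon$ of Fact 9. If the output has value above $1+48\Gamma_2$, return it. Otherwise
$$\|M\|_{\mathrm{op},k}\le\mathrm{SDP}_k(M)\le\frac{1+48\Gamma_2}{1-\varepsilon}<1+60\Gamma_2 .$$
Evaluating a returned form costs its number of nonzero entries, which is at most the solver's running time.

Fact 9 now gives error $O(\Gamma_1+\sqrt{\varepsilon\Gamma_2})$. In class (S), this is $O(\varepsilon\sqrt{\log(1/\varepsilon)})$. In class (H), we use parameter $0.05$, obtain error $O(1)$ about $\mu'$, and multiply by $s$. Substituting the three values of $K$ into Fact 10 gives the table. ∎

**Corollary 11.** Suppose a centered $O(1)$-subgaussian distribution has covariance $\Sigma$ with $\lambda_1=1$, $\lambda_2\le0.9$, and a $k$-sparse top eigenvector $v$. With probability $0.99$, one can find a unit vector $u$ with $\langle u,v\rangle^2\ge0.9$ in either of two ways:

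* from $\tilde O(k^{2+2\alpha})$ samples, in time $d^{2-\alpha/50}\mathrm{poly}(k,\log d)$;
* from $\mathrm{poly}(k,\log d)$ samples, in time $d^{3/2+\gamma}\mathrm{poly}(k,\log d)$.

*Proof.* Apply Theorem 2 with $\varepsilon=10^{-3}$ to the empirical second moment $M$ of $O(K^2\log d)$ samples. By Bernstein's inequality, $\|M-\Sigma\|_\infty\le\varepsilon/K$. Hence $\langle\Sigma,X\rangle\ge1-3\varepsilon$. Since $\langle\Sigma,X\rangle\le0.9+0.1\,v^\top Xv$, we get $v^\top Xv\ge0.97$. So $\lambda_2(X)\le0.03$, and the top eigenvector of $X$ has squared correlation at least $0.94$ with $v$. The power method approximates it with $O(\log d)$ multiplications by $X$. ∎

## 8. Limits

In the *light bulb problem*, samples in $\{\pm1\}^d$ have independent uniform coordinates, except for one unknown pair with constant correlation $\rho>0$. As $\rho\to0$, the best known exponent for finding the pair is $2\omega/3$ [KKK]; see [AZ]. In the *$k$-bulb* variant, each sample has a hidden uniform sign $z$. Given $z$, the coordinates are independent, with mean $\rho z$ on an unknown set $\mathcal C$ of size $k$ and mean $0$ elsewhere.

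**Proposition 12.**

1. If Theorem 2 held with $K=k=2$ in time $d^{2-\gamma}\mathrm{poly}(n,\xi)$ for some $\gamma>0$, then the randomized Strong Exponential Time Hypothesis (SETH) would be false.
2. If Theorem 2(a) holds in time $d^\beta\mathrm{poly}(n,\xi)$, then for every constant $\rho$ the light bulb problem is solvable in time $\tilde O(d^\beta)$ from $\mathrm{polylog}(d)$ samples.
3. Suppose that at $\varepsilon=0.01$, robust sparse mean estimation in class (H) is solvable with error $O(1)$ in time $d^\beta\mathrm{poly}(k,\log d)$. Then for every constant $\rho$ there is a constant $k$ for which the set $\mathcal C$ can be found, up to $k/100$ errors, in time $\tilde O(d^\beta)$.

*Proof.* (1) Given $x_1,\dots,x_d\in\{\pm1\}^n$, append $n$ ones to each vector and normalize. The Gram matrix is $M_{ij}=1-\mathrm{dist}(x_i,x_j)/n\ge0$, where dist is the Hamming distance. Every $X\in\mathcal X_2$ has off-diagonal mass at most $1$, so $\mathrm{SDP}_2(M)=1+\max_{i\ne j}M_{ij}$. Accuracy $1/(10n)$ therefore determines the minimum distance, and the support of $X$ reveals a closest pair. Under SETH, Boolean closest pair in dimension $(\log d)^{O_\gamma(1)}$ cannot be solved in time $d^{2-\gamma/2}$ [KM].

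(2) Take $k=2$ and $\varepsilon=\rho/10$, so $K=\mathrm{polylog}(d)$. With $O(K^2\log d/\rho^2)$ samples, every entry of the empirical second moment $M$ is within $\rho/(8K)$ of its expectation. Then $\langle M,X\rangle\ge1+\rho/2$. The diagonal and the non-planted pairs contribute at most $1+\rho/8$. So the planted pair lies in the support of $X$, and we find it by checking that support.

(3) Let $\lambda=(\rho/2)^8/2$. From eight samples $x^{(1)},\dots,x^{(8)}$, draw independent signs $y_i$ with means
$$\lambda\Big(1-\prod_{s=1}^8\big(1+x_i^{(s)}/\rho\big)\Big)\in[-1,1].$$
Given the hidden signs $z_1,\dots,z_8$, the $y_i$ are independent. Their means are $0$ outside $\mathcal C$ and $\lambda(1-\prod_s(1+z_s))$ on $\mathcal C$. So, except with probability $1/256$, $y$ is drawn from the product distribution with mean $\lambda\mathbf 1_{\mathcal C}$, which is in class (H). A large sample of such vectors is thus a $0.01$-corruption with high probability. An estimate with $\ell_2$ error $O(1)$, thresholded at $\lambda/2$, misclassifies $O(1/\lambda^2)$ coordinates. Take $k$ to be a large multiple of $1/\lambda^2$. ∎

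We do not settle whether robust sparse mean estimation is possible in time $d\cdot\mathrm{poly}(k,\log d)$. Our results place its exponent between those of two correlation problems. Listing correlated pairs with exponent arbitrarily close to $1$ would give estimators with exponent arbitrarily close to $1$. Conversely, such estimators would solve the $k$-bulb problem equally fast. We do not know whether the $k$-bulb problem is as hard as the two-bulb problem.
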